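\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[An Orbit-Counting Proof of Mostow Rigidity]
{An Orbit-Counting Proof of Mostow Rigidity for Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic homotopy equivalence between closed hyperbolic manifolds of
dimension $n\geq3$ satisfies $|du|^2\equiv n$ and is an isometry. We give a
short, self-contained proof. Counting orbit points shows that the lift has
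boundary values in a Sobolev space, and ergodicity identifies these with a
M\"obius transformation. The proof needs no Morse lemma, boundary
homeomorphism, quasiconformal theory or blow-up.
\end{abstract}

\maketitle
\tableofcontents

% ================================================================
\section{Introduction}
% ================================================================

In what follows $n\geq3$, and $M=\Gamma\backslash\Hn$ and
$N=\Lambda\backslash\Hn$ are closed connected hyperbolic manifolds, not
necessarily orientable. We fix an isomorphism $\rho:\Gamma\to\Lambda$ of their
fundamental groups.

Mostow's rigidity theorem \cite{Mostow1968,Mostow1973} says that $\rho$ is
induced by an isometry. Other proofs are due to Gromov (see
\cite[Chapter~6]{Thurston}), Tukia \cite{Tukia}, Besson--Courtois--Gallot
\cite{BCG} and, recently, Schwartz \cite{Schwartz}.

Eells and Sampson \cite{EellsSampson} showed that the homotopy class
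determined by $\rho$ contains a smooth harmonic map $\bar u:M\to N$. This map
has a lift $u:\Hn\to\Hn$ with
\begin{equation}\label{eq:equivariance}
u\circ\gamma=\rho(\gamma)\circ u\qquad(\gamma\in\Gamma).
\end{equation}
We write $|du|$ for the Hilbert--Schmidt norm of its differential. Xu
\cite{Xu} recently proved the following theorem directly and deduced Mostow
rigidity from it. Our purpose is to give a simpler proof of both statements.

\begin{theorem}\label{thm:main}
For all $M$, $N$ and $\rho$ as above, the equivariant harmonic lift satisfies
\[
|du|^2\equiv n\qquad\text{on }\Hn.
\]
\end{theorem}

\begin{corollary}[Mostow rigidity]\label{cor:mostow}
The harmonic map $\bar u:M\to N$ is an isometry.
\end{corollary}

Xu's argument extends $u$ to a quasisymmetric homeomorphism of the sphere and
finds a point where this extension has an invertible differential. It then
blows $u$ up at that point, using elliptic estimates and the uniqueness theorem
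of Li--Wang \cite{LiWang}.

The theorem also follows from any proof of Mostow rigidity together with
Hartman's uniqueness theorem \cite{Hartman}, but each of the proofs above has a
substantial ingredient of its own. Those of Mostow, Tukia and Schwartz
construct a boundary homeomorphism and differentiate it pointwise. Gromov's
uses the boundary homeomorphism, the simplicial volume and the classification of
simplices of maximal volume. That of Besson--Courtois--Gallot uses barycenters
and a sharp determinant inequality.

We replace these ingredients by one estimate. View $u$ as a self-map of the
Euclidean unit ball, and let $u_t:\mathbb S^{n-1}\to\R^n$ be its restriction to
the sphere of hyperbolic radius $t$. Since $u$ is Lipschitz for the hyperbolic
metric, the Euclidean gradient of $u_t$ can be large only at points that are
mapped deep inside the ball. Since $\rho$ is injective, there is little room for
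such points. Counting them gives
\[
\sup_{t\geq1}\int_{\mathbb S^{n-1}}|Du_t|^{3/2}\dd\sigma<\infty .
\]
Hence $u_t$ converges to an equivariant Sobolev map $\phi$. We never need to
know beforehand that $\phi$ is continuous, injective or nonsingular. From its
weak gradient we form the $\Gamma$-invariant function
\[
\frac{|\phi(\xi)-\phi(\eta)|^2}{|D\phi(\xi)|\,|D\phi(\eta)|\,|\xi-\eta|^2}.
\]
This function is constant by ergodicity, and linear algebra then shows that
$\phi$ is the boundary map of an isometry $T$. The maximum principle gives
$u=T$.

Thus, unlike \cite{Xu}, we identify the boundary map first, obtain the energy
identity last, and use harmonicity only in the final step. Apart from the
standard models of $\Hn$ and elementary calculus on manifolds, we assume only
basic facts about Haar measure and Sobolev spaces. The ergodicity and
uniqueness statements that we need are proved below.

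The closest precursor of Sections~\ref{sec:gradient} and~\ref{sec:trace} is the
work of Bonk--Saksman \cite{BonkSaksman}, which builds on
\cite[Appendix]{CST}. They show that a weak-type gradient bound on a hyperbolic
filling is invariant under quasi-isometries and yields Sobolev boundary values.
We need only an elementary case of this principle, below the critical exponent.
The passage from an equivariant derivative to a M\"obius map by ergodicity on
pairs of points is Sullivan's idea \cite{Sullivan}; see also Kuusalo
\cite{Kuusalo} for Fuchsian groups, and the survey \cite{Bourdon}. There the
derivative is a Radon--Nikodym derivative, and applying the idea to Mostow's
theorem requires proving absolute continuity first. Our contribution is to
obtain a weak gradient directly from orbit counting and to observe that it can
take the place of that derivative. We have not seen this combination in the
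literature.

% ================================================================
\section{A gradient estimate on spheres}\label{sec:gradient}
% ================================================================

We use the ball model of $\Hn$, with center $o$ and boundary sphere
$S=\mathbb S^{n-1}$. Let $\sigma$ be the round measure on $S$, let $d$ be the
hyperbolic distance, and let $B(R)=\{z:d(o,z)<R\}$. In this section and the
next, $|\cdot|$ is the Euclidean norm, and $C$ denotes constants depending only
on $\Gamma$, $\Lambda$ and $u$. Since $M$ is compact, $u$ is $L$-Lipschitz with
respect to $d$ for some $L$.

In the polar coordinates $r_\xi(t)=\tanh(t/2)\,\xi$, where $t>0$ and
$\xi\in S$, the hyperbolic metric is $\mathrm{d}t^2+\sinh^2t\;g_S$. Put
\[
u_t(\xi):=u(r_\xi(t)),\qquad w_t(\xi):=e^t\bigl(1-|u_t(\xi)|\bigr).
\]
A vector of hyperbolic length one at $z$ has Euclidean length
$\frac12(1-|z|^2)\leq1-|z|$. The Lipschitz bound therefore gives
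\begin{equation}\label{eq:pointwise}
|Du_t|\leq Cw_t,\qquad
|\partial_tu_t|\leq L\bigl(1-|u_t|\bigr)=Le^{-t}w_t,
\end{equation}
where $Du_t$ is the differential of $u_t:S\to\R^n$. To bound $w_t$, we count
orbit points.

\begin{lemma}\label{lem:count}
For every $R\in\R$, we have $\Vol\bigl(u^{-1}(B(R))\bigr)\leq Ce^{(n-1)R}$.
\end{lemma}

\begin{proof}
Choose a compact set $K$ with $\Gamma K=\Hn$, and choose $a$ with
$u(K)\subset B(a)$. If $\gamma K$ meets $u^{-1}(B(R))$, then
$\rho(\gamma)o\in B(R+a)$ by \eqref{eq:equivariance}. Let $\varepsilon>0$ be
smaller than the injectivity radius of $N$. Since $\rho$ is injective, the
balls $\rho(\gamma)B(\varepsilon)$, $\gamma\in\Gamma$, are pairwise disjoint.
So $u^{-1}(B(R))$ is covered by at most
\[
\frac{\Vol B(R+a+\varepsilon)}{\Vol B(\varepsilon)}\leq Ce^{(n-1)R}
\]
translates of $K$.
\end{proof}

\begin{proposition}\label{prop:gradient}
For every $t\geq1$, we have $\int_Sw_t^{3/2}\dd\sigma\leq C$.
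\end{proposition}

\begin{proof}
Let $\lambda>0$ and $E=\{\xi\in S:w_t(\xi)>\lambda\}$. Since
$1-|z|\leq2e^{-d(o,z)}$, every $\xi\in E$ satisfies
$d(o,u_t(\xi))<t+\log(2/\lambda)$. Hence $u$ maps the set
\[
\{r_\xi(s):\xi\in E,\ t\leq s\leq t+1\}
\]
into $B\bigl(t+\log(2/\lambda)+L\bigr)$. This set has volume at least
$\sigma(E)\sinh^{n-1}t$, and $\sinh t\geq e^t/4$. Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:weak}
\sigma\{w_t>\lambda\}\leq C\lambda^{1-n}.
\end{equation}
Therefore
\[
\int_Sw_t^{3/2}\dd\sigma
=\frac32\int_0^\infty\lambda^{1/2}\,\sigma\{w_t>\lambda\}\dd\lambda
\leq\sigma(S)+C\int_1^\infty\lambda^{\frac32-n}\dd\lambda .
\]
The last integral is finite because $n\geq3$.
\end{proof}

\begin{remark}
The hypothesis $n\geq3$ enters only in the last line. Any exponent $p$ with
$1<p<n-1$ could replace $3/2$. We need $p<n-1$ to integrate \eqref{eq:weak},
and we need $p>1$ for weak compactness in the next section. For surfaces there
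is no such exponent.
\end{remark}

% ================================================================
\section{Boundary values of the harmonic lift}\label{sec:trace}
% ================================================================

Isometries of $\Hn$ act on the closed ball as M\"obius transformations. In
particular, they preserve the null sets of $S$.

\begin{proposition}\label{prop:trace}
For almost every $\xi\in S$, the limit $\phi(\xi):=\lim_{t\to\infty}u_t(\xi)$
exists and lies in $S$. The map $\phi$ belongs to $W^{1,3/2}(S;\R^n)$, is not
almost everywhere constant, and satisfies
\begin{equation}\label{eq:phi-equivariance}
\phi\circ\gamma=\rho(\gamma)\circ\phi
\quad\text{almost everywhere}\qquad(\gamma\in\Gamma).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step (1)}. By \eqref{eq:pointwise} and
Proposition~\ref{prop:gradient},
\[
\int_S\int_1^\infty\bigl(|\partial_tu_t|+1-|u_t|\bigr)\dd t\dd\sigma
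\leq(L+1)\int_1^\infty e^{-t}\int_Sw_t\dd\sigma\dd t<\infty .
\]
So for almost every $\xi$ the curve $t\mapsto u_t(\xi)$ has finite Euclidean
length, and its limit has norm one. By bounded convergence, $u_t\to\phi$ in
$L^{3/2}$. By \eqref{eq:pointwise} and Proposition~\ref{prop:gradient} again,
the family $(u_t)_{t\geq1}$ is bounded in the reflexive space
$W^{1,3/2}(S;\R^n)$. Hence $\phi$ belongs to that space.

\textbf{Step (2)}. Let $\gamma\in\Gamma$, and suppose that $\phi(\xi)\in S$
exists. The rays $r_{\gamma\xi}$ and $\gamma r_\xi$ have the same endpoint, so
they stay a bounded distance apart. Since $u$ is Lipschitz and equivariant, the
same holds for $u_t(\gamma\xi)$ and $\rho(\gamma)u_t(\xi)$. The latter tends to
$\rho(\gamma)\phi(\xi)\in S$. The formula
\[
|z-z'|^2=(1-|z|^2)(1-|z'|^2)\sinh^2\bigl(d(z,z')/2\bigr)
\]
shows that the former has the same limit. This proves
\eqref{eq:phi-equivariance}.

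\textbf{Step (3)}. Suppose that $\phi=\zeta$ almost everywhere. Then $\Lambda$
fixes $\zeta$ by \eqref{eq:phi-equivariance}. In an upper half-space model
$\{(x,y):y>0\}$ with $\zeta=\infty$, the group $\Lambda$ acts by Euclidean
similarities, so it preserves the vector field $y\partial_y$. This field
descends to the closed manifold $N$ and has constant divergence $1-n\neq0$,
which contradicts the divergence theorem.
\end{proof}

% ================================================================
\section{Identification of the boundary map}\label{sec:mobius}
% ================================================================

The following lemma is Hopf's ergodicity theorem \cite{Hopf}. For completeness
we include the proof by Mautner's method \cite{Mautner}.

\begin{lemma}\label{lem:hopf}
Let $Q:S\times S\to\R$ be measurable. If
$Q(\gamma\xi,\gamma\eta)=Q(\xi,\eta)$ almost everywhere for each
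$\gamma\in\Gamma$, then $Q$ is almost everywhere constant.
\end{lemma}

\begin{proof}
We may assume that $Q$ is bounded and Borel. Let
$G=\operatorname{Isom}(\Hn)$. The compact quotient $\Gamma\backslash G$ has a
finite right-invariant measure, so the right translations $(U_kf)(h)=f(hk)$
form a strongly continuous unitary representation of $G$ on
$L^2(\Gamma\backslash G)$.

Identify $S$ with $\R^{n-1}\cup\{\infty\}$, and consider the elements
$\delta_s(x)=sx$ and $\tau_b(x)=x+b$ of $G$, where $s>0$ and $b\in\R^{n-1}$.
Since $G$ is transitive on pairs of distinct points, a subset of $S\times S$ is
null exactly when its preimage under $h\mapsto(h0,h\infty)$ is null. Thus
$f(h):=Q(h0,h\infty)$ defines an element of $L^2(\Gamma\backslash G)$. It is
fixed by every $U_{\delta_s}$, and $\delta_s\tau_b\delta_s^{-1}=\tau_{sb}$.
Hence
\[
\|U_{\tau_b}f-f\|=\|U_{\tau_{sb}}f-f\|\longrightarrow0\qquad(s\to0).
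\]
So for each $b$ we have $Q(hb,h\infty)=Q(h0,h\infty)$ for almost every $h$. By
Fubini's theorem, $Q(\cdot,\eta)$ is almost everywhere constant for almost
every $\eta$. The same holds with the two variables exchanged, and the lemma
follows.
\end{proof}

We recall two standard descriptions of an isometry $h$ of $\Hn$. First, $h$
extends conformally to a neighborhood of the closed ball, and its conformal
factor $|h'|$ satisfies
\begin{equation}\label{eq:mobius}
|h\xi-h\eta|^2=|h'(\xi)|\,|h'(\eta)|\,|\xi-\eta|^2\qquad(\xi,\eta\in S).
\end{equation}
Second, $\Hn$ is the sheet $\{\langle X,X\rangle=-1,\ X_0>0\}$ in $\R^{n+1}$,
where
\[
\langle X,Y\rangle=-X_0Y_0+X_1Y_1+\dots+X_nY_n .
\]
The isometries are the linear maps that preserve this form and the time
orientation. A point $\xi\in S$ corresponds to the null ray through
$\hat\xi:=(1,\xi)$, and
$\langle\hat\xi,\hat\eta\rangle=-\frac12|\xi-\eta|^2$.

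\begin{proposition}\label{prop:mobius}
There is an isometry $T$ of $\Hn$ that agrees with $\phi$ almost everywhere on
$S$. It satisfies $T\gamma=\rho(\gamma)T$ for all $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
\textbf{Step (1)}. Let $g:=|D\phi|$ be the Hilbert--Schmidt norm of the weak
differential. The maps $\gamma$ and $\rho(\gamma)$ are smooth and conformal, so
the Sobolev chain rule applied to \eqref{eq:phi-equivariance} gives
\[
g(\gamma\xi)\,|\gamma'(\xi)|=|\rho(\gamma)'(\phi(\xi))|\,g(\xi)
\qquad\text{for almost every }\xi .
\]
Consider the functions
\[
F_1(\xi,\eta):=|\phi(\xi)-\phi(\eta)|^2,\qquad
F_2(\xi,\eta):=g(\xi)\,g(\eta)\,|\xi-\eta|^2 .
\]
By \eqref{eq:phi-equivariance} and \eqref{eq:mobius}, replacing $(\xi,\eta)$ by
$(\gamma\xi,\gamma\eta)$ multiplies both of them, almost everywhere, by the
same positive factor
$|\rho(\gamma)'(\phi(\xi))|\,|\rho(\gamma)'(\phi(\eta))|$.

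The sets $\{F_1>0\}$ and $\{F_2>0\}$ are therefore invariant up to null sets.
Both have positive measure, because $\phi$ is a nonconstant Sobolev map on the
connected manifold $S$. By Lemma~\ref{lem:hopf}, both have full measure; in
particular $0<g<\infty$ almost everywhere. By the same lemma, $F_1/F_2$ is
almost everywhere equal to $c^2$ for some constant $c>0$.

\textbf{Step (2)}. Define future-pointing null vectors
$\Phi(\xi):=(1,\phi(\xi))/(c\,g(\xi))$. The identity $F_1=c^2F_2$ says that
\begin{equation}\label{eq:gram}
\langle\Phi(\xi),\Phi(\eta)\rangle=\langle\hat\xi,\hat\eta\rangle
\end{equation}
for almost every $(\xi,\eta)$. On the diagonal both sides vanish. By Fubini's
theorem we can therefore choose $\eta_0,\dots,\eta_n\in S$ such that the
$\hat\eta_i$ form a basis of $\R^{n+1}$, and \eqref{eq:gram} holds for all
pairs $(\eta_i,\eta_j)$ and, for almost every $\xi$, for all pairs
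$(\xi,\eta_i)$.

Let $T$ be the linear map with $T\hat\eta_i=\Phi(\eta_i)$. It preserves the
form and the time orientation, so it is an isometry of $\Hn$. For almost every
$\xi$, the vector $\Phi(\xi)-T\hat\xi$ is orthogonal to the basis
$T\hat\eta_0,\dots,T\hat\eta_n$, and hence is zero. Thus $\phi=T$ almost
everywhere on $S$.

By \eqref{eq:phi-equivariance}, the isometries $T\gamma$ and $\rho(\gamma)T$
agree on a dense subset of $S$, so they are equal.
\end{proof}

% ================================================================
\section{The energy identity and Mostow rigidity}
% ================================================================

It remains to show that $u=T$. This is a case of Hartman's uniqueness theorem
\cite{Hartman}, which we verify by the usual maximum-principle argument for the
distance between two harmonic maps. We work in the hyperboloid model. There a
map $v:\Hn\to\Hn\subset\R^{n+1}$ is harmonic exactly when $\Delta v=|dv|^2v$.
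In particular, the position vector satisfies $\Delta x=nx$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:mobius}, the harmonic map $v:=T^{-1}\circ u$ commutes
with $\Gamma$. So the smooth function
\[
f(x):=-\langle v(x),x\rangle=\cosh d(v(x),x)\geq1
\]
descends to $M$, and attains its maximum at some point $x$. At this point,
choose an orthonormal basis $e_1,\dots,e_n$ of $T_x\Hn=x^\perp$ with
$v=fx+\sqrt{f^2-1}\,e_1$. Let $\ell_i$ be the length of $dv(e_i)\in v^\perp$.

The orthogonal projection of $e_i$ to $v^\perp$ has squared length
$1+\langle e_i,v\rangle^2$, which equals $f^2$ for $i=1$ and $1$ for $i\geq2$.
By the Cauchy--Schwarz inequality in $v^\perp$,
\begin{align*}
0\geq\Delta f
&=(|dv|^2+n)f-2\sum_{i=1}^n\langle dv(e_i),e_i\rangle\\
&\geq f(\ell_1-1)^2+\sum_{i=2}^n\bigl(f(\ell_i^2+1)-2\ell_i\bigr)
\geq(n-1)(f-1).
\end{align*}
Hence $\max f=1$, and $v$ is the identity. Thus $u=T$ is an isometry of $\Hn$,
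and $|du|^2\equiv n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mostow}]
We have just shown that $u=T$, and $T\Gamma T^{-1}=\rho(\Gamma)=\Lambda$ by
Proposition~\ref{prop:mobius}. So $T^{-1}$ descends to an inverse of the local
isometry $\bar u$.
\end{proof}

\end{document}
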